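\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{cite}

\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\ECO}{\mathrm{ECO}}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{definition}{\textbf{Definition}}
\newtheorem{example}{\textbf{Example}}

\begin{document}

\title{Fountain Codes With Near-Optimal Overhead and Polynomial-Time Decoding for Erroneous Symbols of Any Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study fountain codes when each received symbol of $l$ bits is correct with probability $p$ and otherwise takes a random wrong value. He and Cai proved that their basis-finding algorithm (BFA) attains capacity when $l$ grows linearly with the number $n$ of source symbols. We first determine the frame error rate (FER) of the BFA for random fountain codes exactly, and show that it depends essentially on the first $n+l$ received symbols only. We then remove the restriction on $l$. For every $l$, we give a fountain code that attains capacity with a decoder running in time polynomial in $n$ and $l$. For $l\ge 3\log_2 n$, a layered BFA needs only $n+O(n\log l/l+\sqrt{n\log n})$ correct symbols. This overhead is optimal among all codes up to a factor $O(\log l)$, and up to a constant factor for $l\ge\sqrt{n\log n}$. For $l=O(\log n)$, the regime of DNA-based data storage, a second layered code has optimal overhead up to a factor $1+o(1)$.
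\end{abstract}

\begin{IEEEkeywords}
Basis-finding algorithm (BFA), channel capacity, DNA-based data storage, fountain codes, polarization.
\end{IEEEkeywords}

\section{Introduction}

A fountain code \cite{luby,raptor} turns $n$ source symbols of $l$ bits into an endless stream, each symbol of which is the XOR of a random subset of the source symbols. Such codes serve as outer codes in DNA-based data storage \cite{erlich}. There, the inner decoder sometimes delivers a wrong symbol without warning, so the outer decoder must cope with errors as well as losses.

He and Cai \cite{hecai} modelled this by letting each of the $m$ received symbols be correct with probability $p$. They introduced the basis-finding algorithm (BFA) and bounded its frame error rate (FER) for random fountain codes. Their bounds show that the erasure capacity, about $pl$ bits per symbol, is attained in polynomial time when
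\begin{equation}\label{eq:old}
n/p<m<l/(1-p)
\end{equation}
holds with some room to spare \cite[Theorem 6]{hecai}. They left open the computation of the FER itself and its behavior for large $m$. More importantly, \eqref{eq:old} forces $l=\Omega(n)$, whereas DNA strands are usually modelled with $l=\Theta(\log n)$. He \emph{et al.} \cite{outer} later found the capacity in the latter regime, using non-binary random codes and near maximum likelihood decoding. Their efficient scheme is evaluated by simulation.

Similar restrictions appear in related problems. The Metzner--Kapturowski decoder \cite{mk} for interleaved codes needs linearly independent errors, hence at most $l$ of them, and decoding a generic code far beyond this point is believed to be hard \cite{prange}. The condition $p>n/(n+l)$ is also the threshold of Hardt and Moitra for robust subspace recovery \cite{hm}. Verification decoding \cite{lm,kls} avoids the restriction by using sparse codes, and its list versions approach capacity as $l\to\infty$ \cite{sw,zp}. However, we know of no bound for these decoders that comes close to the unavoidable relative overhead $\Theta(1/l)$. Capacity can also be approached efficiently by adding a hash to each symbol, by using Reed--Solomon codes \cite{bky}, or by coding different bit positions at different rates \cite{wl,geno}. Those schemes operate inside the symbols. We keep the class of codes of \cite{hecai}, in which the encoder only forms XORs of whole source symbols.

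As in \cite{hecai}, we measure cost by the expected correct overhead $\ECO=pm-n$. For fixed $p$, any code with FER at most $1/n$ has $\ECO=\Omega(n/l+\sqrt{n\log n})$. Our results are the following.
\begin{itemize}
\item For random fountain codes, we compute the FER of the BFA exactly in polynomial time. Uniformly in $l$ and $m$, it equals
\[
\PP\big(\Bin(\min(m,n+l),p)<n\big)+O(\log n/\sqrt n).
\]
We also prove the large-$m$ behavior predicted in \cite[Section VI-C]{hecai}.
\item For every $l\ge3\log_2n$, we give a fountain code and a layered BFA with FER at most $1/n$ at
\[
\ECO=O\big(n\log l/l+\sqrt{n\log n}\big).
\]
Only a lower bound on $p$ needs to be known.
\item For $l=O(\log n)$, we give a fountain code with polynomial-time decoding for which $m$ is within a factor $1+O(n^{-c})$ of the Shannon limit, where $c>0$ is an absolute constant.
\end{itemize}
Thus fountain codes attain capacity in polynomial time for every symbol length.

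Both constructions use the multistage decoding of generalized concatenated codes \cite{bz}. The first one applies the principle of \cite{mk,hecai} to small blocks. The second one uses polar inner codes \cite{arikan,source} with algebraic outer codes, as in \cite{mahd}. The known bounds on the speed of polarization in \cite{gx,gv} are for a fixed alphabet, while our alphabet grows with $n$. We obtain a speed independent of $l$ from the theorem of Gowers, Green, Manners, and Tao \cite{ggmt}. The idea of combining that theorem with symmetry to prove polarization is due to Abbe, Sandon, Shashkov, and Viazovska \cite{assv}, who used it for Reed--Muller codes.

Section \ref{sec:pre} collects the tools. Section \ref{sec:model} gives the model and the lower bound on the overhead. Section \ref{sec:bfa} analyzes the BFA. Sections \ref{sec:layer} and \ref{sec:short} present the two constructions, and Section \ref{sec:end} concludes. The longer calculations are in the appendices.

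\emph{Notations:} Vectors are rows, $[m]=\{1,\ldots,m\}$, and $\oplus$ is addition over $\F$. Binomial and Poisson variables are written $\Bin(m,p)$ and $\Poi(\mu)$. The entropy $H$ and the binary entropy function $H_2$ are in bits. Implied constants may depend on $p$ (on $p_0$ in Section \ref{sec:layer}), but not on $n$, $l$, or $m$.

\section{Preliminaries}\label{sec:pre}

\begin{definition}
A list of vectors \emph{robustly spans} $\F^j$ if it spans $\F^j$ and still does so after any one vector is deleted.
\end{definition}

\begin{lemma}\label{lem:rank}
\begin{enumerate}
\item[(i)] A list of $k$ independent uniform vectors of $\F^j$ fails to span $\F^j$ with probability at most $2^{j-k}$. It fails to span $\F^j$ robustly with probability at most
\[
\phi_j(k):=\min\{1,(k+1)2^{j-k}\}.
\]
\item[(ii)] A list of $t$ independent vectors, uniform on $\F^l$ or on $\F^l\setminus\{0\}$, is linearly dependent with probability at most $2^{t-l}$.
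\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The list in (i) spans (resp.\ robustly spans) iff every nonzero $\mb x\in\F^j$ has inner product 1 with at least one (resp.\ two) of its vectors. A union bound over $\mb x$ gives (i). In (ii), the $i$-th vector lies in the span of the earlier ones with probability at most $2^{i-1-l}$, and we sum over $i$.
\end{IEEEproof}

Note that $\phi_j(k)$ is non-increasing in the integer $k\ge0$. We also use the Bernstein and Chernoff bounds \cite{blm}.

\begin{lemma}\label{lem:tail}
If $Z$ is binomial or Poisson with mean $\mu$ and variance $\sigma^2$, then for $x>0$,
\begin{align*}
\PP(Z\ge\mu+x)&\le e^{-x^2/(2\sigma^2+2x/3)},\\
\PP(Z\le\mu-x)&\le e^{-x^2/(2\mu)}.
\end{align*}
\end{lemma}

The Ruzsa distance of two distributions $\mu,\nu$ on $\F^l$ is
\[
d(\mu,\nu)=H(\mu*\nu)-\tfrac12H(\mu)-\tfrac12H(\nu),
\]
where $*$ is convolution. It is symmetric, obeys the triangle inequality, and satisfies $|H(\mu)-H(\nu)|\le2d(\mu,\nu)$; see \cite{ggmt}. Let $\pi_V$ be the uniform distribution on a subspace $V$. The following is the entropic polynomial Freiman--Ruzsa theorem, applied to two equal distributions.

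\begin{lemma}[{\cite[Theorem 1.8]{ggmt}}]\label{lem:pfr}
For every $l$ and every distribution $\nu$ on $\F^l$, there is a subspace $V$ with $d(\nu,\pi_V)\le\frac{11}{2}d(\nu,\nu)$.
\end{lemma}

\section{System Model}\label{sec:model}

We use the model of \cite{hecai} with uniformly random errors. The source symbols are the rows of $\mb X\in\F^{n\times l}$. A fountain code draws i.i.d.\ constraints $\mb a_1,\mb a_2,\ldots\in\F^n$, independently of $\mb X$, from seeds known to the receiver. The $i$-th received symbol is
\[
(\mb a_i,\mb y_i),\qquad \mb y_i=\mb a_i\mb X\oplus\mb s_i .
\]
The error patterns $\mb s_i$ are independent of each other and of everything else. Each is zero with probability $p$, in which case the symbol is \emph{correct}, and is otherwise uniform on $\F^l\setminus\{0\}$. The FER is the probability that $\mb X$ is not recovered from $m$ symbols.

Throughout, $p\in(0,1)$ is fixed and $p>2^{-l}$, which is the assumption of \cite{hecai} that zero is the most likely error pattern. Put
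\[
p_*=\frac{p-2^{-l}}{1-2^{-l}}.
\]
The channel can equivalently be described as follows: a symbol is \emph{clean} ($\mb s_i=0$) with probability $p_*$, and is otherwise \emph{noisy} ($\mb s_i$ uniform on all of $\F^l$). The capacity is $lR$ bits per symbol, where
\begin{equation}\label{eq:cap}
lR=l-H(\mb s_i)=pl-H_2(p)+O(2^{-l}).
\end{equation}
Both $p_*$ and $R$ are positive and tend to $p$ as $l\to\infty$. Hence they are bounded away from zero uniformly in $l$.

Let $m^*$ be the least $m$ for which some code has FER at most $1/n$ for uniform $\mb X$. Here the code need not be linear or rateless, and decoding time is unlimited. Put $\ECO^*=pm^*-n$. The following standard bounds are our benchmark.

\begin{lemma}\label{lem:converse}
For large $n$ and every $l$, we have $m^*\ge(n-2)/R$ and $\ECO^*=\Omega(n/l+\sqrt{n\log n})$.
\end{lemma}

\begin{IEEEproof}
Fano's inequality gives $nl\le m^*lR+1+l$, which implies the first claim. Revealing which symbols are clean shows that $R\le p_*<p$. Together with \eqref{eq:cap}, this gives $p-R=\Omega(1/l)$ for all $l$, and so $\ECO^*\ge\Omega(n/l)-2$.

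If fewer than $n$ symbols are clean, at most $(n-1)l$ received bits depend on $\mb X$, and decoding fails with probability at least $1/2$. Therefore $\PP(\Bin(m^*,p)<n)\le2/n$. For $m=\lceil(n+\epsilon\sqrt{n\ln n})/p\rceil$ and a small constant $\epsilon>0$, Stirling's formula gives $\PP(\Bin(m,p)=n-1)\ge n^{-2/3}$. Since $\PP(\Bin(m,p)<n)$ is non-increasing in $m$, we get $\ECO^*\ge\epsilon\sqrt{n\ln n}$. Averaging the two bounds completes the proof.
\end{IEEEproof}

\section{Error-Correction Performance of the BFA}\label{sec:bfa}

By \emph{basis finding} we mean the following procedure \cite[Algorithm 2]{hecai}. The symbols are scanned in order. A symbol outside the span of the current basis joins the basis with a counter equal to zero. Any other symbol is \emph{redundant}. It is the sum of a unique set of basis elements, and the counters of these elements increase by one. The BFA then solves for $\mb X$ from the $n$ basis elements with the largest counters, and fails if that choice is not unique.

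Let $E$ be the event that the final basis has $n$ correct elements. Let $F$ be the event that every correct basis element has a larger counter than every incorrect one. The BFA succeeds iff both events occur \cite[Lemma 4]{hecai}. In this section the $\mb a_i$ are uniform on $\F^n$.

\subsection{Exact Value of $\PP(E,F)$}

Let $\Phi_u(t)=\PP(\Bin(u,1/2)\le t)$. Given integers $t,t'$, set $f_0(n_c,n_e,u,v)=1$ if $n_c=n$ and $u=v=0$, and $f_0=0$ otherwise. For $i\ge1$, $0\le n_c\le n$, $0\le n_e\le l$, and $u,v\ge0$, define
\begin{align}\label{eq:rec}
&f_i(n_c,n_e,u,v)\nonumber\\
&=p(1-2^{n_c-n})(1-\Phi_u(t))f_{i-1}(n_c+1,n_e,u,v)\nonumber\\
&\quad+(1-p_*)(1-2^{n_e-l})\Phi_v(t')f_{i-1}(n_c,n_e+1,u,v)\nonumber\\
&\quad+p_*2^{n_c-n}f_{i-1}(n_c,n_e,u-1,v)\nonumber\\
&\quad+(1-p_*)2^{n_c+n_e-n-l}f_{i-1}(n_c,n_e,u-1,v-1),
\end{align}
where terms with arguments out of range are zero. Finally, let $Q(t,t')=\sum_{0\le v\le u\le m}f_m(0,0,u,v)$.

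\begin{theorem}\label{thm:exact}
For all $(p,n,l,m)$, we have
\begin{equation}\label{eq:exact}
\PP(E,F)=Q(-1,-1)+\sum_{t=0}^m\big(Q(t,t)-Q(t,t-1)\big).
\end{equation}
It can be evaluated with $O(m^4nl)$ arithmetic operations.
\end{theorem}

\begin{IEEEproof}
See Appendix \ref{app:exact}.
\end{IEEEproof}

The obstacle noted in \cite{hecai} is that the counters of the incorrect basis elements are dependent. They become independent when redundant symbols are classified as clean or noisy instead of correct or incorrect.

\subsection{Threshold of the BFA}

\begin{theorem}\label{thm:threshold}
Uniformly in $n\ge2$, $l$, and $m$,
\begin{equation}\label{eq:threshold}
\PP(E,F)=\PP\big(\Bin(m',p)\ge n\big)+O\Big(\frac{\log n}{\sqrt n}\Big),
\end{equation}
where $m'=\min(m,n+l)$. Moreover, for fixed $(p,n,l)$, $1-\PP(F\mid E)$ tends to zero exponentially fast in $m$.
\end{theorem}

\begin{IEEEproof}
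See Appendix \ref{app:threshold}.
\end{IEEEproof}

The BFA thus behaves like an ideal erasure decoder that reads at most $n+l$ symbols. As $n\to\infty$, its FER tends to zero iff $(pm'-n)/\sqrt n\to\infty$. For $l=o(n)$ the FER tends to one, however large $m$ is. To handle such $l$, we change the distribution of the constraints.

\section{Layered Basis-Finding Algorithm}\label{sec:layer}

If the source is cut into blocks of size $\Theta(l)$, each block sees fewer than $l$ errors. However, the number of correct symbols in a block fluctuates by $\Theta(\sqrt l)$, so a fixed safety margin costs at least order $n/\sqrt l$ symbols in total. We avoid this loss by letting the outer codes reveal the unknowns of each block one at a time, until that block can be solved.

\subsection{Encoding}

Let $\mc C_1,\ldots,\mc C_K$ be binary linear codes of length $B$ with $\sum_j\dim\mc C_j\ge n$. Pad the source with zero symbols, assign $\dim\mc C_j$ symbols to $\mc C_j$, and encode them systematically by XOR. This gives an array
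\[
\mb u_{b,j}\in\F^l,\qquad b\in[B],\ j\in[K],
\]
in which every bit position of $(\mb u_{b,j})_{b\in[B]}$ is a codeword of $\mc C_j$. We call $b$ the \emph{block} and $j$ the \emph{layer}.

To form an encoded symbol, draw $b\in[B]$ and $\mb v\in\F^K$ uniformly and send $\bigoplus_jv_j\mb u_{b,j}$. The seed determines $(b,\mb v)$. Each encoded symbol is an XOR of source symbols, so this is a fountain code in the sense of Section \ref{sec:model}.

\subsection{Decoding}

The decoder is Algorithm \ref{alg:layer}, in which $L$ is a parameter.

\begin{algorithm}[t]
\caption{Layered basis-finding algorithm}\label{alg:layer}
\begin{algorithmic}[1]
\REQUIRE Received symbols $(b,\mb v,\mb y)$.
\ENSURE $\hat{\mb X}$.
\STATE Retain the first $L$ symbols of each block (all of them if there are fewer). Mark every block unsolved.
\FOR{$j=K,K-1,\ldots,1$}
\FOR{each unsolved block $b$}
\STATE Run basis finding on its reduced symbols $\big((v_1,\ldots,v_j),\ \mb y\oplus\bigoplus_{i>j}v_i\mb u_{b,i}\big)$.
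\STATE If exactly $j$ basis elements have positive counters and their constraints are independent, solve them for $\mb u_{b,1},\ldots,\mb u_{b,j}$ and mark $b$ solved.\label{line:test}
\ENDFOR
\STATE Find $\mb u_{b,j}$ for the unsolved blocks by erasure decoding of $\mc C_j$. Fail if there is no unique solution.
\ENDFOR
\STATE Read $\hat{\mb X}$ from the array.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:block}
Consider an unsolved block at stage $j$. Suppose that its entries in the layers above $j$ are known correctly, and that the error patterns of its retained incorrect symbols are linearly independent. Then line \ref{line:test} never gives a wrong answer. It solves the block if the vectors $(v_1,\ldots,v_j)$ of the retained correct symbols robustly span $\F^j$.
\end{lemma}

\begin{IEEEproof}
A linear relation among reduced symbols induces the same relation among their error patterns. Hence it involves only correct symbols. It follows that basis elements with positive counters are correct, which proves the first claim. It also follows that the correct basis elements form a basis of the span of the correct symbols. Under the robust spanning hypothesis there are $j$ of them, with independent constraints. If one had counter zero, deleting it would lower the rank of the correct symbols, contrary to the hypothesis.
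\end{IEEEproof}

\begin{example}
Let $B=K=2$, $\mc C_1=\F^2$, and $\mc C_2=\{00,11\}$, so that $n=3$. Suppose that the correct symbols have $\mb v=10,01,11$ in block 1 and $\mb v=10,11$ in block 2, and that all nonzero error patterns are independent. At stage 2, block 1 is solved, while block 2 has no redundant symbol. The code $\mc C_2$ supplies $\mb u_{2,2}$. At stage 1, both correct symbols of block 2 reduce to $(1,\mb u_{2,1})$, and block 2 is solved.
\end{example}

\subsection{Performance Analysis}

\begin{theorem}\label{thm:layer}
For every $p_0\in(0,1)$ there are constants $D$ and $n_0$ with the following property. For all $n\ge n_0$ and $l\ge3\log_2n$, there is a fountain code for which Algorithm \ref{alg:layer} has FER at most $1/n$ whenever $p\ge p_0$ and
\begin{equation}\label{eq:layer}
pm\ge n+D\Big(\frac{n\ln l}{l}+\sqrt{n\ln n}\Big).
\end{equation}
Neither the code nor the decoder depends on $p$ or $m$. Decoding the retained symbols takes $O(n^3+n^2l\log n)$ bit operations.
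\end{theorem}

We choose
\[
\kappa=\Big\lfloor\min\Big(\frac{p_0l}{25},\sqrt{n\ln n}\Big)\Big\rfloor,\quad K=2\kappa,\quad L=\Big\lceil\frac{8\kappa}{p_0}\Big\rceil .
\]
As $n\to\infty$, we have $\kappa\to\infty$ uniformly in $l$, and $L\le l/3$ for large $n$. With $Z\sim\Poi(\kappa)$, put
\begin{equation}\label{eq:eps}
\epsilon_j=\min\{1,\ \EE\phi_j(Z)+2e^{-\kappa}\}.
\end{equation}
This will bound the probability that a block is unsolved at stage $j$. The next lemma says that outer codes matched to these probabilities lose only about $\log_2\kappa$ symbols per block.

\begin{lemma}\label{lem:outer}
There is an absolute constant $D_1$ such that, for large $n$ and every $B\le2n/\kappa$, there are binary linear codes $\mc C_1,\ldots,\mc C_K$ of length $B$ with
\[
\sum_j\dim\mc C_j\ge B\big(\kappa-\log_2(\kappa+1)-4\big)-D_1\sqrt{n\ln n},
\]
where $\mc C_j$ fails with probability at most $2n^{-3}$ under independent erasures of probability $\epsilon_j$.
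\end{lemma}

\begin{IEEEproof}
See Appendix \ref{app:outer}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:layer}]
Take
\[
B=\Big\lceil\frac{n+D_1\sqrt{n\ln n}}{\kappa-\log_2(\kappa+1)-4}\Big\rceil .
\]
Then $B\kappa=n+O(n\ln l/l+\sqrt{n\ln n})$, which is at most $2n$ for large $n$. The codes of Lemma \ref{lem:outer} have total dimension at least $n$. For large enough $D$, \eqref{eq:layer} implies $pm\ge B\kappa+4\sqrt{n\ln n}$.

Extend the received symbols to an infinite stream. For the analysis only, let $M\sim\Poi(B\kappa/p)$ be independent of the stream. Call a symbol \emph{useful} if it is correct, is among the first $M$ of the stream, and is among the first $L$ of its block. Let $\mc B_j$ be the set of blocks in which the vectors $(v_1,\ldots,v_j)$ of the useful symbols do not robustly span $\F^j$. We bound three bad events.

\emph{Event 1 ($M>m$):} Its probability is at most $n^{-3}$ by Lemma \ref{lem:tail}.

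\emph{Event 2 (some block has dependent nonzero error patterns among its first $L$ symbols):} By Lemma \ref{lem:rank}, its probability is at most $B2^{L-l}\le Bn^{-2}\le2/(\kappa n)$.

\emph{Event 3 (some $\mc C_j$ cannot correct the erasure set $\mc B_j$):} The first $M$ symbols give the blocks independent $\Poi(\kappa/p)$ numbers of symbols. Hence the events $b\in\mc B_j$ are independent over $b$. The number of useful symbols in a block is $\min(Z,Z')$, where $Z\sim\Poi(\kappa)$ and $Z'\sim\Bin(L,p)$, and the vectors $\mb v$ are independent of this number. Since $pL\ge8\kappa$ and $j\le2\kappa$, Lemma \ref{lem:tail} gives
\[
\EE\phi_j(Z')\le e^{-\kappa}+(4\kappa+1)4^{-\kappa}\le2e^{-\kappa}
\]
for $\kappa\ge10$. By Lemma \ref{lem:rank},
\[
\PP(b\in\mc B_j)\le\min\{1,\EE\phi_j(Z)+\EE\phi_j(Z')\}\le\epsilon_j .
\]
Subsets of correctable erasure sets are correctable. Thus Event 3 has probability at most $2Kn^{-3}$.

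For large $n$, the three probabilities sum to less than $1/n$. Suppose that none of the events occurs. Then every useful symbol is retained. If the layers above $j$ have been decoded correctly, Lemma \ref{lem:block} shows that the solved blocks are right and that the unsolved ones lie in $\mc B_j$. So layer $j$ is decoded correctly as well. By induction, $\hat{\mb X}=\mb X$.

There are at most $BK\le4n$ runs of basis finding, each costing $O(L^2l)=O(nl\log n)$. There are $K$ erasure decodings, each costing $O(B^2(B+l))$. This gives the stated complexity.
\end{IEEEproof}

\section{Layered Decoding of Short Symbols}\label{sec:short}

For $l=O(\log n)$, a polynomial-time decoder can store distributions on $\F^l$. This allows us to remove the factor $\log l$ and to reach the optimal constant.

\begin{theorem}\label{thm:short}
There is an absolute constant $c>0$ with the following property. For fixed $p$, all large $n$, and every $l\le n^c$, there is a fountain code with FER at most $1/n$ whenever
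\[
m\ge(1+n^{-c})\,n/R .
\]
Its decoder is randomized and uses $2^ln^{O(1)}$ arithmetic operations, with an absolute exponent.
\end{theorem}

\subsection{Polarization at a Speed Independent of $l$}

The next lemma follows the argument of \cite{assv}. The symmetry used here is that of $\mathrm{GL}_l(\F)$ acting on the bits of a symbol.

\begin{lemma}\label{lem:growth}
Let $\mu$ be a random distribution on $\F^l$ that takes finitely many values and whose law is invariant under $\mathrm{GL}_l(\F)$. Let $\mu'$ be an independent copy, and let $\bar H=\EE H(\mu)$. Then
\[
\Delta:=\EE H(\mu*\mu')-\bar H\ge\tfrac1{48}\min(\bar H,l-\bar H).
\]
\end{lemma}

\begin{IEEEproof}
We have $\Delta=\EE d(\mu,\mu')$, so some value $\nu$ of $\mu'$ satisfies $\EE d(\mu,\nu)\le\Delta$. The triangle inequality gives $d(\nu,\nu)\le2\Delta$. By Lemma \ref{lem:pfr}, some subspace $V$ has $d(\nu,\pi_V)\le11\Delta$, and hence
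\begin{equation}\label{eq:close}
\EE d(\mu,\pi_V)\le12\Delta .
\end{equation}
Let $r=\dim V$. By invariance, \eqref{eq:close} holds for every subspace $V'$ of dimension $r$. Choose $V'$ with $\dim(V+V')=\min(2r,l)$. Then
\[
\min(r,l-r)=d(\pi_V,\pi_{V'})\le24\Delta .
\]
Also, \eqref{eq:close} gives $|\bar H-r|\le24\Delta$. These two bounds prove the lemma.
\end{IEEEproof}

For $N$ a power of two, let $\mb T_N$ be Ar{\i}kan's invertible binary matrix \cite{arikan,source}, defined as follows. We set $\mb T_1=(1)$. If $\mb T_N$ maps the two halves of a list of $2N$ rows to $(\mb w_j)$ and $(\mb w'_j)$, then $\mb T_{2N}$ maps the whole list to
\[
\mb w_1\oplus\mb w_1',\ \mb w_1',\ \ldots,\ \mb w_N\oplus\mb w_N',\ \mb w_N' .
\]
Fix $\lambda>0$, and let $\mb S\in\F^{N\times l}$ have independent rows. With probability $e^{-\lambda}$, a row is marked as missing and is uniform. Otherwise it is distributed as an error pattern $\mb s_i$. Let $\Theta$ be the set of missing rows, let $\mb w_j$ be the rows of $\mb T_N\mb S$, and put
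\[
h_j=H(\mb w_j\mid\mb w_1,\ldots,\mb w_{j-1},\Theta)/l .
\]
The chain rule and \eqref{eq:cap} give
\begin{equation}\label{eq:chain}
\sum_j(1-h_j)=N(1-e^{-\lambda})R .
\end{equation}

\begin{lemma}\label{lem:polar}
Let $\gamma=-\log_2(1-144^{-2})$. For all $l$, $\lambda$, and $N$, the set $\mc J=\{j:h_j\le N^{-\gamma}\}$ satisfies
\[
|\mc J|\ge N\big((1-e^{-\lambda})R-N^{-\gamma/2}\big).
\]
\end{lemma}

\begin{IEEEproof}
Right multiplication by an element of $\mathrm{GL}_l(\F)$ preserves the law of $(\mb S,\Theta)$ and commutes with $\mb T_N$. Hence the conditional distribution of $\mb w_j$ given $(\mb w_1,\ldots,\mb w_{j-1},\Theta)$ has an invariant law. Put $\alpha=1/48$. By Lemma \ref{lem:growth} and the chain rule, doubling $N$ replaces each value $h$ by two values $h\pm\delta$ with $\delta\ge\delta_0:=\alpha\min(h,1-h)$.

Let $\psi(h)=\sqrt{h(1-h)}$, so that $\psi''=-1/(4\psi^3)$. We have $\delta_0\ge\alpha\psi(h)^2$, and $\psi\le(1+\alpha)\psi(h)$ on $[h-\delta_0,h+\delta_0]$. Concavity and Taylor's theorem give
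\begin{align*}
\frac{\psi(h+\delta)+\psi(h-\delta)}2&\le\frac{\psi(h+\delta_0)+\psi(h-\delta_0)}2\\
&\le\Big(1-\frac{\alpha^2}{8(1+\alpha)^3}\Big)\psi(h).
\end{align*}
For $h\in\{0,1\}$, all these terms vanish. The last factor is at most $1-\alpha^2/9=2^{-\gamma}$. By induction, $\sum_j\psi(h_j)\le N^{1-\gamma}$. For $j\notin\mc J$, we have $1-h_j\le N^{\gamma/2}\psi(h_j)$. These indices therefore contribute at most $N^{1-\gamma/2}$ to \eqref{eq:chain}, and the lemma follows.
\end{IEEEproof}

\subsection{Encoding and Decoding}

\begin{IEEEproof}[Proof of Theorem \ref{thm:short}]
Let $N$ be the power of two in $[\sqrt n,2\sqrt n)$, and put
\[
c=\gamma/9,\quad\lambda=n^{-\gamma/8},\quad\eta=lN^{-\gamma}\le\lambda^3 .
\]
Since $N^{-\gamma/2}\le\lambda^2$, Lemma \ref{lem:polar} gives $|\mc J|\ge(1-O(\lambda))N\lambda R$. Let
\[
B=\lceil(1+D_2\lambda)n/(N\lambda R)\rceil
\]
for a constant $D_2$. For large $n$, we have $B\le n$ and $\eta B\ge n^{1/3}$.

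\emph{Encoding:} Use the array of Section \ref{sec:layer} with $N$ layers. For $j\notin\mc J$, let $\mc C_j=\{0\}$. For $j\in\mc J$, let $\mc C_j$ be a shortened binary BCH code correcting $t=\lceil2\eta B\rceil$ errors in polynomial time. Its redundancy is at most $t\lceil\log_2(B+1)\rceil$ \cite{ms}, which is at most $\lambda B$ for large $n$. The total dimension is at least $(1-O(\lambda))N\lambda RB$, and this is at least $n$ if $D_2$ is large enough.

Let $\mb U_b$ have rows $\mb u_{b,1},\ldots,\mb u_{b,N}$. An encoded symbol is a uniformly chosen row of $\mb T_N^{-1}\mb U_b$, for a uniformly chosen $b$. This is again an XOR of source symbols.

\emph{Decoding:} Draw $M\sim\Poi(\lambda NB)$, and fail if $M>m$. Since $\lambda NB=(1+O(\lambda))n/R$ and $\lambda=o(n^{-c})$, Lemma \ref{lem:tail} bounds this probability by $\exp(-n^{\Omega(1)})$. We may therefore analyze the decoder on an infinite stream.

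From the first $M$ symbols, keep the first copy of each of the $NB$ rows. Fill in each missing row with an independent uniform vector. The numbers of copies are independent $\Poi(\lambda)$ variables. Thus the decoder knows $\mb T_N^{-1}\mb U_b\oplus\mb S_b$ and $\Theta_b$, where the pairs $(\mb S_b,\Theta_b)$ are independent copies of $(\mb S,\Theta)$. Multiplying by $\mb T_N$, it obtains $\mb u_{b,j}\oplus\mb w_{b,j}$ for all $b$ and $j$, where $\mb w_{b,j}$ is row $j$ of $\mb T_N\mb S_b$.

Process the layers in the order $j=1,\ldots,N$. If $j\notin\mc J$, then $\mb u_{b,j}=0$ and $\mb w_{b,j}$ is known. If $j\in\mc J$, estimate each $\mb w_{b,j}$ by its most likely value given $\mb w_{b,1},\ldots,\mb w_{b,j-1}$ and $\Theta_b$. Correct the resulting estimates of $\mb u_{b,j}$ by decoding $\mc C_j$ in each bit position, and recompute $\mb w_{b,j}$.

\emph{Analysis:} Every distribution $\mu$ satisfies $1-\max_{\mb x}\mu(\mb x)\le H(\mu)$. Hence, for $j\in\mc J$, the estimate made from the true earlier values is wrong with probability at most $lh_j\le\eta$, independently over the blocks. At the first layer decoded wrongly, more than $t$ of these estimates must be wrong. By Lemma \ref{lem:tail} and a union bound, this has probability at most $Ne^{-\eta B/3}$. So the FER is $\exp(-n^{\Omega(1)})\le1/n$.

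The successive cancellation recursion \cite{arikan,source} computes the conditional distributions of one block with $O(N\log N)$ convolutions and pointwise products on $\F^l$. Each takes $O(l2^l)$ operations by the Walsh--Hadamard transform. All other steps are polynomial in $n$.
\end{IEEEproof}

\subsection{Comparison With the Lower Bound}

\begin{theorem}\label{thm:all}
Fix $p$. For all large $n$ and every $l$, there is a fountain code, decodable in time polynomial in $n$ and $l$, that has FER at most $1/n$ with $m=(1+o(1))m^*$ symbols, uniformly in $l$. Moreover, one can achieve
\[
\frac{\ECO}{\ECO^*}=
\begin{cases}
1+O(n^{-c}\log n),& l=O(\log n),\\
O(\log l),& l\ge3\log_2n,\\
O(1),& l\ge\sqrt{n\log n}.
\end{cases}
\]
\end{theorem}

\begin{IEEEproof}
For $l=O(\log n)$, the decoder of Theorem \ref{thm:short} runs in polynomial time. Lemma \ref{lem:converse} gives $m-m^*=O(n^{1-c})$ and $\ECO^*=\Omega(n/\log n)$, which proves the first case. The other two cases follow by comparing \eqref{eq:layer} with Lemma \ref{lem:converse}. For the uniform statement, use Theorem \ref{thm:short} when $l<3\log_2n$ and Theorem \ref{thm:layer} otherwise. In both ranges $m-m^*=o(n)$, while $m^*\ge n$.
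\end{IEEEproof}

\section{Conclusions and Remarks}\label{sec:end}

We have determined the FER of the BFA for random fountain codes and shown that it needs symbols of length linear in $n$. Layered fountain codes remove this requirement. In particular, consider strands of $\beta\log_2m$ bits, with $\log_2m$ bits charged to the seed as in \cite{hecai}. For every $\beta>1$, Theorem \ref{thm:all} gives the rate $p(1-1/\beta)$ with polynomial-time decoding. This matches the capacity found in \cite{outer}.

Our results leave a gap for $\log n\ll l\ll\sqrt{n\log n}$, where we do not know whether the factor $\log l$ can be removed in polynomial time. In Algorithm \ref{alg:layer}, it arises because a block needs about $\log_2\kappa$ redundant correct symbols before all its correct basis elements have positive counters. The two constructions are asymptotic, and the exponent $c$ is very small, so they do not establish a gain at practical lengths. They also use their own constraint distributions, and we make no claim about LT codes with the robust soliton distribution.

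\appendices

\section{Proof of Theorem \ref{thm:exact}}\label{app:exact}

The map $(\mb a,\mb y)\mapsto(\mb a,\mb y\oplus\mb a\mb X)$ is a linear bijection, so we may replace each symbol by $(\mb a,\mb s)$. A clean symbol is then uniform on $V_0=\F^n\times\{0\}$, and a noisy one is uniform on $\F^{n+l}$.

Call a basis \emph{viable} if the error patterns of its incorrect elements are linearly independent. A basis with $n$ correct elements is viable, because those elements span $V_0$. Hence $E$ requires the basis to be viable at all times.

Consider a viable basis with $n_c$ correct and $n_e$ incorrect elements, and let $W$ be its span. Then $W\cap V_0$ is the span of the correct elements, and the error patterns occurring in $W$ form a space of dimension $n_e$. The next symbol leaves the basis viable in exactly four disjoint cases.

\emph{Case 1 (it lies in $V_0\setminus W$):} It becomes a correct basis element. The probability is $p(1-2^{n_c-n})$.

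\emph{Case 2 (its error pattern does not occur in $W$):} It becomes an incorrect basis element. The probability is $(1-p_*)(1-2^{n_e-l})$.

\emph{Case 3 (it is clean and lies in $W$):} The probability is $p_*2^{n_c-n}$. The symbol is uniform on $W\cap V_0$, so it adds independent fair bits to the counters of the correct elements.

\emph{Case 4 (it is noisy and lies in $W$):} The probability is $(1-p_*)2^{n_c+n_e-n-l}$. The symbol is uniform on $W$, so it adds independent fair bits to all counters.

These probabilities depend only on $(n_c,n_e)$. Therefore, given the whole sequence of cases, all the added bits are independent. The final counter of a correct element is $\Bin(u,1/2)$, where $u$ counts the later steps in Cases 3 and 4. That of an incorrect element is $\Bin(v,1/2)$, where $v$ counts the later steps in Case 4. These counters are conditionally independent.

By induction on $i$, \eqref{eq:rec} is thus the probability that, starting from $(n_c,n_e)$ with $i$ symbols left, all of the following hold:
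\begin{itemize}
\item the final basis has $n$ correct elements;
\item exactly $u$ steps are in Cases 3 and 4, of which $v$ are in Case 4;
\item each newly added element ends with a counter greater than $t$ if it is correct, and at most $t'$ if it is incorrect.
\end{itemize}
It follows that $Q(-1,-1)$ is the probability that $E$ holds with no incorrect basis element, in which case $F$ holds vacuously. For $t\ge0$, $Q(t,t)-Q(t,t-1)$ is the probability that $E$ and $F$ hold and the largest incorrect counter equals $t$. Summing gives \eqref{eq:exact}. There are $O(m)$ pairs $(t,t')$, each with $O(m^3nl)$ states.

\section{Proof of Theorem \ref{thm:threshold}}\label{app:threshold}

We keep the notation of Appendix \ref{app:exact}.

\emph{Drift of the counters:} Suppose that the basis has $n$ correct elements at time $t_0$. Fix $i\in[n]$ and $j\in[l]$. Let $\Gamma_t$ be the counter of the $i$-th correct element minus that of the $j$-th incorrect element at time $t$, the latter being zero until that element exists. Put $\rho=1-p_*$.

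After time $t_0$, Case 3 has probability $p_*$ and adds a fair bit to $\Gamma_t$. Case 4 has probability at most $\rho$. It adds the difference of two independent fair bits, or a single fair bit if the $j$-th incorrect element does not yet exist. Otherwise $\Gamma_t$ is unchanged. Given the past, the expectation of $\rho^{\Gamma_{t+1}-\Gamma_t}$ is therefore at most
\[
1-\frac{p_*(1-\rho)}2+\rho\cdot\frac{(1-\rho)^2}{4\rho}=1-\frac{p_*^2}4 .
\]
By Markov's inequality, given the first $t_0$ symbols,
\begin{equation}\label{eq:drift}
\PP(\Gamma_m\le0)\le\rho^{\Gamma_{t_0}}(1-p_*^2/4)^{m-t_0}.
\end{equation}

To prove \eqref{eq:threshold}, assume $m'\ge n$, since otherwise both probabilities are zero. Let $k\sim\Bin(m',p)$ count the correct symbols among the first $m'$. Each value of $k$ has probability $O(1/\sqrt{m'})$.

\emph{Upper bound:} If $m=m'$, then $E$ implies $k\ge n$. Otherwise $m'=n+l$. Condition on the positions and values of the $k$ correct symbols, with $k<n$. At least $l+1$ of the first $m'$ symbols are incorrect, and each is uniform on a set of size at least $2^{n+l-1}$. The $i$-th of them lies in the span of the $k$ correct symbols and the earlier incorrect ones with probability at most $2^{k+i-n-l}$. So, except with probability $2^{k-n+2}$, the first $l+1$ incorrect symbols all join the basis. This excludes $E$, as a basis has at most $n+l$ elements. Hence
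\[
\PP(E)\le\PP(k\ge n)+\sum_{i<n}\PP(k=i)2^{i-n+2},
\]
and the sum is $O(1/\sqrt n)$.

\emph{Lower bound:} Let $w=\lceil D_3\ln m'\rceil$ for a large constant $D_3$. Condition on the positions of the $k$ correct symbols, with $k\ge n+2w$. At most $l-2w$ of the first $m'$ symbols are incorrect. By Lemma \ref{lem:rank}, except with probability $2^{1-w}$, their error patterns are independent and the first $n+w$ correct symbols span $V_0$.

In that case, every linear relation among the first $m'$ symbols involves only correct symbols. At time $m'$, the basis therefore has $n$ correct elements and all incorrect counters are zero. The next $w$ correct symbols after the first $n+w$ add a $\Bin(w,1/2)$ variable to each correct counter. By Lemma \ref{lem:tail}, all correct counters are at least $w/4$ at time $m'$, except with probability $ne^{-w/16}$.

If $m=m'$, this gives $F$. Otherwise $nl\le m'^2$, and \eqref{eq:drift} with a union bound over $(i,j)$ shows that $F$ fails with probability at most $m'^2\rho^{w/4}$. For large $D_3$, all these error terms are $O(1/m')$. Thus
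\begin{align*}
\PP(E,F)&\ge\PP(k\ge n+2w)-O(1/m')\\
&\ge\PP(k\ge n)-O(\log m'/\sqrt{m'}).
\end{align*}
As $m'\ge n$, this proves \eqref{eq:threshold}.

\emph{Large $m$:} While the basis is viable and $n_c<n$, Case 1 has probability at least $p/2$. So the probability that the $n$-th correct element joins the basis, but only after time $t_0$, is at most $\PP(\Bin(t_0,p/2)<n)$. Since $\Gamma_{t_0}\ge-t_0$, \eqref{eq:drift} gives
\begin{align*}
\PP(E)-\PP(E,F)\le{}&\PP(\Bin(t_0,p/2)<n)\\
&+nl\rho^{-t_0}(1-p_*^2/4)^{m-t_0}.
\end{align*}
For $t_0=\lfloor\epsilon m\rfloor$ and a small constant $\epsilon>0$, both terms decay exponentially in $m$. Finally, $\PP(E)$ is positive and non-decreasing for $m\ge n$. This proves the last claim.

\section{Proof of Lemma \ref{lem:outer}}\label{app:outer}

\emph{Sum of the erasure probabilities:} Fix an integer $z\ge0$ and let $j_0=z-\log_2(z+1)$. For $j<j_0$, we have $\phi_j(z)=2^{j-j_0}$, and these terms sum to at most 2. Bounding the other terms by 1 gives
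\[
\sum_{j=1}^K\phi_j(z)\le(K-z)_++\log_2(z+1)+3,
\]
where $x_+=\max(x,0)$. Since $(Z-2\kappa)_+\le(Z-\kappa)^2/(4\kappa)$, we have $\EE(K-Z)_+=\kappa+\EE(Z-2\kappa)_+\le\kappa+1/4$. By Jensen's inequality and \eqref{eq:eps}, for $\kappa\ge10$,
\begin{equation}\label{eq:sumeps}
\sum_j(1-\epsilon_j)\ge\kappa-\log_2(\kappa+1)-4 .
\end{equation}

\emph{Concentration around layer $\kappa$:} Let $x=|j-\kappa|\le\kappa$. If $j\ge\kappa$, then $\phi_j(z)=1$ for $z\le j$, so that
\[
1-\epsilon_j\le\PP(Z>j)\le e^{-x^2/(3\kappa)}.
\]
If $j<\kappa$, we split according to whether $Z\le\kappa-x/2$ and use the monotonicity of $\phi_j$. This gives
\[
\epsilon_j\le e^{-x^2/(8\kappa)}+(\kappa+1)2^{-x/2}+2e^{-\kappa}.
\]
In both cases,
\begin{equation}\label{eq:conc}
\min(\epsilon_j,1-\epsilon_j)\le3e^{-x^2/(8\kappa)}+(\kappa+1)2^{-x/2}.
\end{equation}
Put $\sigma_j=\sqrt{\epsilon_j(1-\epsilon_j)}$. Using $\sigma_j\le1$ for $x\le2\log_2(\kappa+1)$ and \eqref{eq:conc} otherwise, we obtain $\sum_j\sigma_j=O(\sqrt\kappa)$. Call a layer \emph{active} if $\min(\epsilon_j,1-\epsilon_j)>n^{-4}$. By \eqref{eq:conc}, there are $O(\sqrt{\kappa\ln n}+\ln n)$ active layers. The constants in this appendix are absolute.

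\emph{Choice of the codes:} If $\epsilon_j\le n^{-4}$, take $\mc C_j=\F^B$, which fails with probability at most $Bn^{-4}\le n^{-3}$. If $\epsilon_j\ge1-n^{-4}$, take $\mc C_j=\{0\}$, which never fails. In both cases, $\dim\mc C_j\ge B(1-\epsilon_j)-n^{-3}$.

For an active layer, Lemma \ref{lem:tail} shows that the number of erasures exceeds
\[
t_j=B\epsilon_j+\sigma_j\sqrt{6B\ln n}+2\ln n
\]
with probability at most $n^{-3}$. Take a uniformly random parity-check matrix with $\lceil t_j+3\log_2n\rceil$ rows. By Lemma \ref{lem:rank}, any given set of at most $t_j$ columns is dependent with probability at most $n^{-3}$. Hence some choice of the matrix has failure probability at most $2n^{-3}$.

Summing over the layers, $\sum_j\dim\mc C_j$ is at least
\[
B\sum_j(1-\epsilon_j)-O\big(\sqrt{B\kappa\ln n}+\sqrt\kappa\ln^{3/2}n+\ln^2n\big).
\]
Since $B\kappa\le2n$ and $\kappa\le\sqrt{n\ln n}$, the error term is $O(\sqrt{n\ln n})$. The lemma now follows from \eqref{eq:sumeps}.

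\begin{thebibliography}{99}

\bibitem{luby} M. Luby, ``LT codes,'' in \emph{Proc. IEEE FOCS}, 2002.

\bibitem{raptor} A. Shokrollahi, ``Raptor codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, no. 6, 2006.

\bibitem{erlich} Y. Erlich and D. Zielinski, ``DNA Fountain enables a robust and efficient storage architecture,'' \emph{Science}, vol. 355, 2017.

\bibitem{hecai} X. He and K. Cai, ``Basis-finding algorithm for decoding fountain codes for DNA-based data storage,'' arXiv:2006.06492.

\bibitem{outer} X. He, Y. Ding, K. Cai, G. Song, B. Dai, and X. Tang, ``Outer channel of DNA-based data storage: Capacity and efficient coding schemes,'' arXiv:2312.11854.

\bibitem{mk} J. J. Metzner and E. J. Kapturowski, ``A general decoding technique applicable to replicated file disagreement location and concatenated code decoding,'' \emph{IEEE Trans. Inf. Theory}, vol. 36, no. 4, 1990.

\bibitem{prange} A. Porwal, L. Holzbaur, H. Liu, J. Renner, A. Wachter-Zeh, and V. Weger, ``Interleaved Prange: A new generic decoder for interleaved codes,'' arXiv:2205.14068.

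\bibitem{hm} M. Hardt and A. Moitra, ``Algorithms and hardness for robust subspace recovery,'' arXiv:1211.1041.

\bibitem{lm} M. G. Luby and M. Mitzenmacher, ``Verification-based decoding for packet-based low-density parity-check codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, no. 1, 2005.

\bibitem{kls} R. Karp, M. Luby, and A. Shokrollahi, ``Verification decoding of Raptor codes,'' in \emph{Proc. IEEE ISIT}, 2005.

\bibitem{sw} A. Shokrollahi and W. Wang, ``Low-density parity-check codes with rates very close to the capacity of the $q$-ary symmetric channel for large $q$,'' in \emph{Proc. IEEE ISIT}, 2004.

\bibitem{zp} F. Zhang and H. D. Pfister, ``Analysis of verification-based decoding on the $q$-ary symmetric channel for large $q$,'' arXiv:0806.3243.

\bibitem{bky} D. Bleichenbacher, A. Kiayias, and M. Yung, ``Decoding of interleaved Reed Solomon codes over noisy data,'' in \emph{Proc. ICALP}, 2003.

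\bibitem{wl} C. Weidmann and G. Lechner, ``A fresh look at coding for $q$-ary symmetric channels,'' arXiv:0909.2009.

\bibitem{geno} H.-P. Wang and V. Guruswami, ``Geno-weaving: Low-complexity capacity-achieving DNA storage,'' arXiv:2409.00889.

\bibitem{bz} E. L. Blokh and V. V. Zyablov, ``Coding of generalized concatenated codes,'' \emph{Probl. Inf. Transm.}, vol. 10, no. 3, 1974.

\bibitem{arikan} E. Ar{\i}kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, no. 7, 2009.

\bibitem{source} E. Ar{\i}kan, ``Source polarization,'' in \emph{Proc. IEEE ISIT}, 2010.

\bibitem{mahd} H. Mahdavifar, M. El-Khamy, J. Lee, and I. Kang, ``Performance limits and practical decoding of interleaved Reed-Solomon polar concatenated codes,'' \emph{IEEE Trans. Commun.}, vol. 62, no. 5, 2014.

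\bibitem{gx} V. Guruswami and P. Xia, ``Polar codes: Speed of polarization and polynomial gap to capacity,'' arXiv:1304.4321.

\bibitem{gv} V. Guruswami and A. Velingker, ``An entropy sumset inequality and polynomially fast convergence to Shannon capacity over all alphabets,'' arXiv:1411.6993.

\bibitem{ggmt} W. T. Gowers, B. Green, F. Manners, and T. Tao, ``On a conjecture of Marton,'' \emph{Ann. of Math.}, vol. 201, 2025; arXiv:2311.05762.

\bibitem{assv} E. Abbe, C. Sandon, V. Shashkov, and M. Viazovska, ``Polynomial Freiman-Ruzsa, Reed-Muller codes and Shannon capacity,'' arXiv:2411.13493.

\bibitem{blm} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities}. Oxford Univ. Press, 2013.

\bibitem{ms} F. J. MacWilliams and N. J. A. Sloane, \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.

\end{thebibliography}

\end{document}
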